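\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sa}{\mathbf{a}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\title{Strict W-types in higher toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van den Berg and Moerdijk proved that the W-type of a Kan fibration between Kan complexes, formed strictly as an initial algebra, is a Kan complex. We extend this to the injective model structure on any category of simplicial presheaves. We then show that every Grothendieck $\infty$-topos has a model in which strict W-types, sums, images and quotients of fibrations are fibrations, and whose univalent universes are closed under these operations. The model is a category of sheaves, and we prove that in general no category of presheaves will do.
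\end{abstract}

\maketitle

\section{Introduction}

This paper asks when the W-types of homotopy type theory can be interpreted by ordinary initial algebras. In a Grothendieck topos every polynomial functor has an initial algebra, which we call its \emph{strict} W-type. It validates the elimination and computation rules, it commutes with change of base, and it is small if the polynomial is small. So if the topos carries a model structure, and types are to be fibrations, the only question is whether this object is fibrant.

Van den Berg and Moerdijk showed that for simplicial sets it is \cite[Theorem 3.4]{BM}. Their proof uses two properties of the model structure:
\begin{enumerate}
\item[(1)] the pullback of a trivial cofibration along a fibration is a trivial cofibration;
\item[(2)] the fibrations with a given codomain are closed under filtered colimits.
\end{enumerate}
They verify both for group actions and for certain Reedy model structures, and point out that injective model structures have the first property but seldom the second \cite[Section 5]{BM}. Since then Shulman has shown that left exact localisations of injective model structures provide models with univalent universes for all Grothendieck $\infty$-toposes \cite{Sh}. In these models W-types are obtained by a different method, due to Lumsdaine and Shulman \cite{LS}, which builds a fibrant replacement into the construction. The result is no longer the initial algebra of the polynomial functor. Moreover, fibrant replacement does not preserve smallness of fibres, so this method does not give universes closed under the types it constructs; see the introductions of \cite{LS,Sh}. The cubical sheaf models of \cite{CRS,CHS} do have universes closed under inductive types. But there, too, extra constructors are added to the inductive types, and the comparison with $\infty$-categories of sheaves is left as a conjecture in \cite{CHS}.

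We will show that no fibrant replacement is needed. First, (2) can be weakened to a condition on \emph{monic} fibrations, and this condition holds in all injective model structures on simplicial presheaves (Theorem \ref{criterion} and Corollary \ref{injective}). It need not survive localisation. However, every right proper localisation has a canonical Quillen equivalent subtopos in which it holds. This gives our main result: every presentable locally cartesian closed $\infty$-category has a model in which strict W-types of fibrations are fibrations (Theorem \ref{main}). For an $\infty$-topos this model has univalent universes, and they are closed under strict W-types, sums, images and quotients (Theorem \ref{topos}). The passage to a subtopos cannot be avoided: for sheaves on the rational numbers, the conclusion fails in every right proper model structure on a presheaf category with the monomorphisms as cofibrations (Theorem \ref{rationals}). We work classically, and we make no claim about pushouts or general higher inductive types.

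The reader is assumed to know the basic theory of model categories \cite{Hi} and of Lawvere--Tierney topologies \cite{MM}. Section 2 contains the criterion for fibrancy, and Section 3 the construction of the subtopos and the main theorem. Section 4 deals with sums and quotients, Section 5 with universes, and Section 6 with the counterexample.

Several ingredients are borrowed. Regarding a W-type as a subobject of an M-type is standard; compare \cite{AAG,BdM}. Sharp maps were studied by Rezk \cite{Re}, who attributes the notion to Hopkins and proves that for simplicial sheaves it is local for epimorphisms. Replacing presheaves by sheaves without changing the homotopy theory goes back to Joyal and Jardine \cite{Ja}. The structure used in Section 5 is patterned on Shulman's description of injective fibrations by means of a retraction.

\section{W-types}

In this section $\cE$ is a Grothendieck topos.

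\begin{definition}
A \emph{polynomial} in $\cE$ is a diagram
\[ C \xleftarrow{\ h\ } B \xrightarrow{\ f\ } A \xrightarrow{\ g\ } C. \]
Its \emph{polynomial functor} is $D = \Sigma_g \Pi_f h^* \colon \cE/C \to \cE/C$. The initial $D$-algebra is its \emph{W-type} $W$, and the final $D$-coalgebra is its \emph{M-type} $M$. For $C=1$ we write $P_f$ and $W(f)$ instead of $D$ and $W$.
\end{definition}

W-types in a context $C$ are the case $h = gf$. The general case gives the dependent W-types of \cite{GH}.

\subsection{W-types inside M-types}

The functor $D$ preserves connected limits. Consequently $M$ is the limit of the tower
\[ \cdots \to D^3(1) \to D^2(1) \to D(1) \to 1 \]
in $\cE/C$, where $1 = C$ and $D(1) = A$. As $D$ also preserves monomorphisms, each subobject $U \subseteq M$ determines a subobject $D(U) \subseteq D(M) \cong M$. Put
\[ W_{<0} = 0, \qquad W_{<\alpha+1} = D(W_{<\alpha}), \qquad W_{<\lambda} = \bigcup_{\alpha<\lambda} W_{<\alpha} \quad (\lambda \text{ a limit ordinal}). \]
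This is an increasing chain of subobjects of $M$, so it becomes stationary. The union of a chain of subobjects in $\cE$ is also its colimit. Hence this is the initial chain $0 \to D(0) \to D^2(0) \to \cdots$, and its final value is the initial algebra $W$ \cite{Ad}. For presheaves and $C=1$ it is the filtration by rank used in \cite{BM}.

If the polynomial lies in a slice $\cE/\Gamma$, then the construction commutes with pullback along any map $\Gamma' \to \Gamma$, because pullback preserves limits, colimits and dependent products.

\subsection{W-types of fibrations}

Now let $\cE$ carry a model structure. We will replace (2) by the following condition.
\begin{enumerate}
\item[(U)] If $(U_i)$ is a chain, possibly empty, of subobjects of $X$ and every $U_i \to X$ is a fibration, then $\bigcup_i U_i \to X$ is a fibration.
\end{enumerate}
This is a special case of (2), provided the latter is read so as to include the empty colimit, as it is in \cite{BM}.

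\begin{theorem}\label{criterion}
Suppose that $\cE$ satisfies {\rm (1)} and {\rm (U)}, and consider a polynomial in which $f$ and $g$ are fibrations and $h$ is arbitrary. Then $M \to A$ is a fibration, and so is $W_{<\alpha} \to M$ for each ordinal $\alpha$. In particular, $W \to A$ and $W \to C$ are fibrations.
\end{theorem}

\begin{proof}
By (1) the functor $f^*$ preserves trivial cofibrations, so $\Pi_f$ sends fibrations in $\cE/B$ to fibrations in $\cE/A$. The functors $h^*$ and $\Sigma_g$ preserve fibrations as well, and therefore so does $D$. The map $D(1) \to 1$ in $\cE/C$ is the fibration $g$. Thus all the maps $D^{n+1}(1) \to D^n(1)$ are fibrations, and so is the projection $M \to D(1) = A$ from the limit of the tower.

For the second assertion we use induction on $\alpha$. If $W_{<\alpha} \to M$ is a fibration, then applying $D$ shows that $W_{<\alpha+1} \to D(M) \cong M$ is one. For $\alpha = 0$ and for limit ordinals we apply (U).
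\end{proof}

The gain over \cite{BM} comes from doing the induction over $M$ rather than over $A$: the only colimits which then occur are unions of monic fibrations. Note that the hypothesis on $g$ cannot be dropped, even in simplicial sets. For the Kan fibration $f \colon 1 \to 1+Z$ one finds $W(f) \cong \mathbb{N} \times Z$, and this is also the fibre of $W(f) \to 1+Z$ over the first summand.

\section{Simplicial presheaves and sheaves}

Fix a small simplicially enriched category $\bC$, and let $\cP$ be the category of enriched presheaves on $\bC$. Limits and colimits in $\cP$ are pointwise. It is itself a category of presheaves of sets, on the category whose maps $(c,[n]) \to (d,[m])$ consist of a map $[n] \to [m]$ and an $n$-simplex of $\bC(c,d)$. We give $\cP$ the injective model structure, in which the cofibrations are the monomorphisms and the weak equivalences are pointwise. It is proper, simplicial and cofibrantly generated, and its fibrations are in particular pointwise Kan fibrations \cite[A.3.3]{Lu}.

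Observe that (1) holds in any right proper model structure whose cofibrations are the monomorphisms.

\subsection{Injective model structures}

\begin{corollary}\label{injective}
The conclusions of Theorem \ref{criterion} hold in $\cP$. They also hold in Joyal's model structure on the simplicial objects of any Grothendieck topos.
\end{corollary}

\begin{proof}
Both model structures satisfy (1), so we only have to check (U). Let $U \subseteq X$ be a monic fibration in $\cP$. Then each $U(c) \to X(c)$ is a monic Kan fibration, so $U(c)$ is a union of connected components of $X(c)$. Conversely, an inclusion which is pointwise a union of components has the right lifting property with respect to trivial cofibrations, since these are pointwise surjective on components. Such inclusions are closed under arbitrary unions.

For simplicial sheaves, a monic fibration $U \subseteq X$ lifts against $S \times \Delta[0] \to S \times \Delta[n]$ for every sheaf $S$ and every vertex of $\Delta[n]$. So $U_n$ is the inverse image of $U_0$ under each vertex map $X_n \to X_0$. This says that $U$ is the inverse image of a subsheaf of $\pi_0 X$, the coequaliser of $X_1 \rightrightarrows X_0$. Conversely, every such inverse image is a fibration, since weak equivalences induce isomorphisms on the sheaves $\pi_0$. Again, this class of subobjects is closed under unions.
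\end{proof}

\begin{example}
Property (2) already fails when $\bC$ is the group $G = \bZ/2$. Let $X_n = \prod_{k=1}^n K(\bZ/2,k)$ and $X = \prod_{k \geq 1} K(\bZ/2,k)$, with trivial action. The objects $X_n^{EG}$ and $X^{EG}$ are injectively fibrant, and $\varinjlim X_n^{EG} \to X^{EG}$ is a weak equivalence. If the colimit were fibrant, this map would induce a weak equivalence on fixed points. But on the components of the fixed points it is the inclusion $\bigoplus_k H^k(BG;\bZ/2) \to \prod_k H^k(BG;\bZ/2)$, which is not surjective.
\end{example}

\subsection{Properties of right proper localisations}

From here to the end of Section 5, $\cE$ is a left Bousfield localisation of $\cP$ at a set of maps, and is assumed to be right proper. Weak equivalences and fibrations are those of $\cE$ unless we say otherwise. We will use two standard facts.
\begin{enumerate}
\item[(a)] Weak equivalences are preserved by coproducts, by filtered colimits, and by taking diagonals of simplicial objects. Indeed, these constructions are pointwise equivalent to the corresponding homotopy colimits, and homotopy colimits preserve weak equivalences in the simplicial model category $\cE$.
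\item[(b)] For $p \colon Y \to X$, let $N_\bullet(p)$ be the \v{C}ech nerve, so that $N_n(p) = Y \times_X \cdots \times_X Y$ with $n+1$ factors. Then the map from the diagonal of $N_\bullet(p)$ to the image of $p$ is a pointwise weak equivalence. This follows from the corresponding statement for a map of sets.
\end{enumerate}

\begin{definition}
A map $p \colon Y \to X$ is \emph{sharp} if $Y \times_X K \to Y \times_X L$ is a weak equivalence for every weak equivalence $K \to L$ over $X$. It is a \emph{universal equivalence} if all its pullbacks are weak equivalences. A monic universal equivalence will be called \emph{dense}.
\end{definition}

Both classes are closed under composition and pullback. Fibrations are sharp, by right properness, and trivial fibrations are universal equivalences.

\begin{lemma}\label{sharp}
\begin{enumerate}
\item[(i)] The universal equivalences are exactly the sharp weak equivalences.
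\item[(ii)] If the pullback of $p \colon Y \to X$ along an epimorphism $e \colon X' \to X$ is a universal equivalence, then so is $p$.
\item[(iii)] For any family of sharp maps $Y_i \to X$, the union of their images is a sharp subobject of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A universal equivalence is sharp by two-out-of-three. Conversely, let $Y \to X$ be a sharp weak equivalence, and factor a given map $Z \to X$ as a weak equivalence $Z \to Z'$ followed by a fibration. Then $Y \times_X Z' \to Z'$ is a weak equivalence by right properness, and $Y \times_X Z \to Y \times_X Z'$ is one by sharpness. Hence so is $Y \times_X Z \to Z$.

(ii) The hypothesis is stable under pullback, so it suffices to see that $p$ is a weak equivalence. Each $N_n(e) \to X$ factors through $e$, so each $N_n(e) \times_X Y \to N_n(e)$ is a weak equivalence. The domains form the \v{C}ech nerve of the epimorphism $X' \times_X Y \to Y$. Now take diagonals and use (a) and (b).

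(iii) The map $p \colon \coprod_i Y_i \to X$ is sharp by (a), and therefore so is each $N_n(p) \to X$. For a weak equivalence $K \to L$ over $X$ we thus obtain a levelwise weak equivalence $N_\bullet(p) \times_X K \to N_\bullet(p) \times_X L$. These are the \v{C}ech nerves of the pullbacks of $p$ to $K$ and $L$. So (a) and (b) show that $\im(p) \times_X K \to \im(p) \times_X L$ is a weak equivalence.
\end{proof}

\begin{proposition}\label{topology}
The dense monomorphisms are those of a Lawvere--Tierney topology on $\cE$. Every map inverted by the associated sheaf functor $\sa$ is a weak equivalence.
\end{proposition}

\begin{proof}
For $U \subseteq X$, let $\overline{U}$ be the union of the images of all those $q \colon Z \to X$ for which $q^*U$ is dense in $Z$. A set of such maps $q_i$ suffices to cover $\overline{U}$. The pullback of $U \subseteq \overline{U}$ along the epimorphism $\coprod_i Z_i \to \overline{U}$ is a coproduct of dense maps, hence dense by (a). So $U$ is dense in $\overline{U}$, by Lemma \ref{sharp}(ii). It follows that for any $q \colon Z \to X$,
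\begin{equation}\label{closure}
q \text{ factors through } \overline{U} \iff q^*U \text{ is dense in } Z. \tag{$*$}
\end{equation}
Hence the operation $U \mapsto \overline{U}$ commutes with pullback. It is idempotent, because dense maps compose. To see that it preserves intersections, we must check that $U \cap V$ is dense in $Z$ precisely when $U$ and $V$ are. If $U$ and $V$ are dense, then $U \cap V \to V \to Z$ is a composite of dense maps. If $U \cap V \to Z$ is dense, then so is its pullback $U \cap V \to U$, and then so is $U \to Z$, by two-out-of-three applied after each change of base; likewise for $V$. So we have the closure operation of a topology \cite[V.1]{MM}, and by \eqref{closure} its dense maps are the given ones.

Now suppose that $\sa$ inverts $u \colon Y \to X$. Then it inverts the monomorphisms $\im(u) \to X$ and $Y \to N_n(u)$. So these are dense, and in particular they are weak equivalences. By (a) and (b), $Y \to \im(u)$ is a weak equivalence as well.
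\end{proof}

\begin{lemma}\label{closed}
If $U \subseteq X$ is sharp, then $\overline{U} \to X$ is a fibration.
\end{lemma}

\begin{proof}
Let $K \to L$ be a trivial cofibration and $q \colon L \to X$ a map whose restriction $k$ to $K$ factors through $\overline{U}$. By \eqref{closure} the map $k^*U \to K$ is a weak equivalence, and by sharpness so is $k^*U \to q^*U$. Therefore $q^*U \to L$ is a weak equivalence. It is also sharp, hence dense by Lemma \ref{sharp}(i). By \eqref{closure} again, $q$ factors through $\overline{U}$.
\end{proof}

\subsection{W-types in the subtopos}

We write $\cS \subseteq \cE$ for the Grothendieck topos of sheaves for this topology.

\begin{proposition}\label{model}
There is a right proper, cofibrantly generated, simplicial model structure on $\cS$ in which the cofibrations are the monomorphisms, and a map is a weak equivalence or a fibration if and only if it is one in $\cE$. The functor $\sa \colon \cE \to \cS$ is a left Quillen equivalence.
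\end{proposition}

\begin{proof}
All the units $X \to \sa X$ are weak equivalences, by Proposition \ref{topology}. So $\sa$ takes the generating trivial cofibrations of $\cE$ to monic weak equivalences. Colimits in $\cS$ are obtained by applying $\sa$ to colimits in $\cE$. It follows that monic weak equivalences of sheaves are closed under coproducts and pushouts in $\cS$, and also, by induction and (a), under transfinite composition. As $\cS$ is locally presentable, the transfer theorem \cite[11.3.2]{Hi} yields a cofibrantly generated model structure with the stated weak equivalences and fibrations.

Its generating cofibrations are monic, so all its cofibrations are. Conversely, a monomorphism of sheaves is a cofibration in $\cE$, and so lifts against the trivial fibrations of $\cS$. Right properness is inherited because $\cS$ is closed under limits in $\cE$. Since sheaves form an exponential ideal, $\cS$ is also closed under powers by simplicial sets, and so inherits the axiom SM7. The copower of a sheaf $X$ by a simplicial set $K$ is $\sa K \times X$, where $K$ is regarded as a constant presheaf. Finally, the adjunction is a Quillen equivalence because its units are weak equivalences and the inclusion reflects weak equivalences.
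\end{proof}

\begin{proposition}\label{images}
In $\cS$ the image of a fibration is a fibration, and any union of monic fibrations is a fibration.
\end{proposition}

\begin{proof}
Images and unions in $\cS$ are the closures of the images and unions formed in $\cE$. So this follows from Lemma \ref{sharp}(iii) and Lemma \ref{closed}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
The conclusions of Theorem \ref{criterion} hold in $\cS$. Consequently, every presentable locally cartesian closed $\infty$-category is presented by a right proper, cofibrantly generated, simplicial model structure on a Grothendieck topos, with the monomorphisms as cofibrations, in which the strict W-type $W \to C$ of a polynomial is a fibration whenever $f$ and $g$ are.
\end{theorem}

\begin{proof}
The model category $\cS$ satisfies (1) by Proposition \ref{model} and (U) by Proposition \ref{images}. For the second statement we use the theorem of Cisinski and of Gepner and Kock \cite[Section 7]{GK} that every presentable locally cartesian closed $\infty$-category is presented by a right proper left Bousfield localisation $\cE$ of some $\cP$.
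\end{proof}

\section{Sums and quotients}

In this section and the next we assume in addition that the localisation is \emph{left exact}, meaning that homotopy pullback squares in $\cP$ remain such in $\cE$. Then every pointwise Kan fibration is sharp in $\cE$, since all its pullback squares are homotopy pullbacks in $\cP$. We will show that the results of \cite[Section 4]{BM} on quotients carry over to $\cS$.

\begin{lemma}\label{discrete}
Let $p \colon Y \to X$ be a map in $\cE$. If $p$ is sharp, then so is $\sa p$. If both $p$ and its diagonal $Y \to Y \times_X Y$ are sharp, then $\sa p$ is a fibration.
\end{lemma}

\begin{proof}
Let $K \to L$ be a weak equivalence over $\sa X$, and let $K' \to L'$ be its pullback to $X$. The maps $K' \to K$ and $Y \times_X K' \to \sa Y \times_{\sa X} K$ are inverted by $\sa$, so they are weak equivalences; and similarly for $L$. Thus $K' \to L'$ is a weak equivalence. If $p$ is sharp, then so is $Y \times_X K' \to Y \times_X L'$, and hence so is $\sa Y \times_{\sa X} K \to \sa Y \times_{\sa X} L$.

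For the second statement we may therefore assume that $X$ and $Y$ are sheaves. The hypotheses are stable under pullback. So it is enough to consider a trivial cofibration $K \to X$ in $\cS$ and to extend a map $s \colon K \to Y$ over $X$ to a section of $p$. Factor $s$ in $\cS$ as a trivial cofibration $i \colon K \to Z$ followed by a fibration $r \colon Z \to Y$. The map $t = pr \colon Z \to X$ is sharp, and it is a weak equivalence because $ti$ is. So it is a universal equivalence.

A monic fibration which contains a trivial cofibration is invertible, and we use this twice. First, the image of $t$ in $\cS$ is a fibration by Lemma \ref{sharp}(iii) and Lemma \ref{closed}, and it contains $K$. So $t$ is epic in $\cS$. Secondly, the subsheaf $Z \times_Y Z \subseteq Z \times_X Z$ is a pullback of the diagonal of $p$, hence sharp, hence a fibration by Lemma \ref{closed}. It contains the diagonal $Z \to Z \times_X Z$, which is a trivial cofibration because it is a section of a pullback of $t$. So $Z \times_Y Z = Z \times_X Z$.

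It follows that $r = lt$ for some $l \colon X \to Y$. Then $plt = t$, so that $l$ is a section of $p$, and $lti = ri = s$.
\end{proof}

\begin{theorem}\label{quotients}
The following hold in $\cS$.
\begin{enumerate}
\item[(i)] If $(Y_i \to X)_{i \in I}$ is a family of fibrations, then $\coprod_i Y_i \to X$ is a fibration.
\item[(ii)] If $Y \to X$ and $R \to Y \times_X Y$ are fibrations and the image of $R$ is an equivalence relation, then $Y \to Y/R$ and $Y/R \to X$ are fibrations.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In $\cE$, the codiagonal $\coprod_I X \to X$, its diagonal, and the coprojections $X \to \coprod_I X$ are pointwise Kan fibrations. By Lemma \ref{discrete}, the codiagonal formed in $\cS$ is therefore a fibration and the coprojections are sharp. It remains to see that $\coprod_i Y_i \to \coprod_I X$ is a fibration. A trivial cofibration over $\coprod_I X$ is the coproduct of its pullbacks along the coprojections. These are trivial cofibrations by sharpness, so lifting problems can be solved one summand at a time.

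(ii) By Proposition \ref{images} we may assume that $R \to Y \times_X Y$ is monic. Let $Q$ be the quotient formed in $\cE$, so that $Y/R = \sa Q$. We recall two facts about simplicial sets from \cite[Section 4.1]{BM}. If both projections of an equivalence relation are Kan fibrations, then so is the quotient map. And if $e$ is an epic Kan fibration and $ue$ is a Kan fibration, then so is $u$. Together these show that $Q \to X$ is a pointwise Kan fibration. So is its diagonal, because the pullback of the diagonal along the epimorphism $Y \times_X Y \to Q \times_X Q$ is $R \to Y \times_X Y$.

By Lemma \ref{discrete}, then, $\sa Q \to X$ is a fibration with a sharp diagonal, and this diagonal is a fibration by Lemma \ref{closed}. Finally, $Y \to \sa Q$ is the composite of its graph $Y \to Y \times_X \sa Q$, which is a pullback of that diagonal, and the projection to $\sa Q$, which is a pullback of $Y \to X$.
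\end{proof}

Part (i) should be compared with \cite[Section 2.2]{CRiS}, where it is shown that every $\infty$-topos has a model in which coproducts of fibrations $\coprod_i Y_i \to \coprod_i X_i$ are fibrations. What we need for sum types is the statement over a common base.

\section{Universes}

It remains to show that univalent universes are not lost in passing from $\cE$ to $\cS$. This requires an argument, since we do not know that $\sa$ preserves fibrations.

\subsection{Type-theoretic model toposes}

We recall the relevant notions from \cite{Sh}. A \emph{notion of fibred structure} $\bF$ assigns a set $\bF(p)$ to each map $p$, contravariantly functorially in pullback squares. It is \emph{locally representable} if for each $p \colon Y \to X$ the functor sending $q \colon Z \to X$ to $\bF(q^*p)$ is represented by some $\varphi_p \colon F_p \to X$. It is \emph{relatively acyclic} if $\bF(p) \to \bF(q^*p)$ is surjective whenever $q$ is monic and $\bF(p)$ is non-empty.

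A \emph{type-theoretic model topos} \cite[Definition 6.1]{Sh} is a Grothendieck topos with a right proper, cofibrantly generated, simplicial model structure such that:
\begin{itemize}
\item the cofibrations are the monomorphisms;
\item pullback functors preserve simplicial copowers;
\item there is a locally representable, relatively acyclic $\bF$ for which $\bF(p)$ is non-empty exactly when $p$ is a fibration.
\end{itemize}
We will use two theorems of Shulman.
\begin{enumerate}
\item[(S1)] Every Grothendieck $\infty$-topos is presented by a left exact localisation $\cE$ of some $\cP$ which is a type-theoretic model topos \cite[Theorem 11.1 and its proof]{Sh}.
\item[(S2)] In a type-theoretic model topos there is, for each sufficiently large inaccessible cardinal $\kappa$, a univalent fibration $\pi \colon \tilde{U} \to U$ with $U$ fibrant, whose pullbacks are exactly the relatively $\kappa$-presentable fibrations \cite[Theorems 5.22 and 6.3]{Sh}.
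\end{enumerate}

\begin{proposition}\label{ttmt}
If $\cE$ is a type-theoretic model topos, then so is $\cS$.
\end{proposition}

\begin{proof}
Copowers in $\cS$ are products with the objects $\sa K$, so they are preserved by pullback. In view of Proposition \ref{model}, we only need to find a suitable notion of fibred structure $\bG$ on $\cS$.

Let $\bF$ be the given one on $\cE$. Let $p \colon Y \to X$ be a map of sheaves, and write $\varphi \colon F \to X$ for $\varphi_p$. Note that $\varphi$ is formed in $\cE$, and that its formation commutes with pullback. If $p$ is a fibration, then relative acyclicity says that $\varphi$ lifts against all monomorphisms, so it is a trivial fibration. For arbitrary $p$, the map $\varphi^*p$ carries a tautological $\bF$-structure and is therefore a fibration; hence $F \times_X F \to F$ is a trivial fibration.

Let $Y^F = \Pi_\varphi \varphi^* Y$ be the exponential in $\cE/X$, with unit $\eta \colon Y \to Y^F$. We define
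\[ \bG(p) = \begin{cases} \{\text{retractions of } \eta \text{ over } X\} & \text{if } \im(\varphi) \text{ is dense in } X, \\ \emptyset & \text{otherwise.} \end{cases} \]
All the ingredients are stable under pullback, so this is a notion of fibred structure.

\emph{If $\bG(p)$ is non-empty, then $p$ is a fibration.} The pullback of the epimorphism $F \to \im(\varphi)$ along itself is the trivial fibration $F \times_X F \to F$. So this epimorphism is a universal equivalence, by Lemma \ref{sharp}(ii). As $\im(\varphi)$ is dense, $\varphi$ is a universal equivalence too, and in particular it is sharp. Hence $\varphi^*$ preserves trivial cofibrations and $\Pi_\varphi$ preserves fibrations. Since $\varphi^*p$ is a fibration, so is $Y^F \to X$, and so is its retract $p$.

\emph{If $p$ is a fibration, then $\bG(p)$ is non-empty and $\eta$ is a trivial cofibration.} The trivial fibration $\varphi$ has a section $\sigma$. So $\varphi$ is epic, and evaluation at $\sigma$ is a retraction $Y^F \to Y$ of $\eta$. It suffices to show that this retraction is a trivial fibration. A lifting problem against a monomorphism $K \to L$ amounts to the problem of extending a map into $Y$, over $X$, along the monomorphism
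\[ L \cup_K (K \times_X F) \to L \times_X F \]
induced by $\sigma$. This is a weak equivalence, because $K \to K \times_X F$ and $L \to L \times_X F$ are trivial cofibrations. So the extension exists.

\emph{$\bG$ is relatively acyclic.} Let $p$ be a fibration, and let $p' \colon Y' \to X'$ be its pullback along a monomorphism. Write $\eta' \colon Y' \to T'$ for the corresponding pullback of $\eta$, and let $r'$ be a retraction of $\eta'$. The subobjects $Y$ and $T'$ of $Y^F$ intersect in $Y'$, so $Y \to Y \cup T'$ is a pushout of $\eta'$. By the previous step $\eta$ and $\eta'$ are both trivial cofibrations, and hence so is $Y \cup T' \to Y^F$. Therefore the map $(\mathrm{id}, r') \colon Y \cup T' \to Y$ extends over $X$ to a retraction of $\eta$.

\emph{$\bG$ is locally representable in $\cS$.} By \eqref{closure}, the density condition holds for $q^*p$ exactly when $q$ factors through the subsheaf $\overline{\im(\varphi)} \subseteq X$. The retractions of the pullbacks of $\eta$ are represented by the fibre $R$ of the map $Y^{(Y^F)} \to Y^Y$, given by restriction along $\eta$, over the name of the identity. Here all exponentials are taken in $\cE/X$. Since $X$ and $Y$ are sheaves, so is any such exponential with base $Y$, and hence so is $R$. Thus the sheaf $\overline{\im(\varphi)} \times_X R$ represents $q \mapsto \bG(q^*p)$.
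\end{proof}

\begin{theorem}\label{topos}
Every Grothendieck $\infty$-topos is presented by a type-theoretic model topos in which fibrations are closed under strict W-types and M-types (as in Theorem \ref{criterion}), images (as in Proposition \ref{images}), and sums and quotients (as in Theorem \ref{quotients}). For each sufficiently large inaccessible $\kappa$, the pullbacks of the univalent universe $\pi$ of {\rm (S2)} are closed under the same operations, with sums restricted to fewer than $\kappa$ summands.
\end{theorem}

\begin{proof}
Take $\cE$ as in (S1) and pass to $\cS$. The first statement follows from Propositions \ref{model}, \ref{images} and \ref{ttmt} and Theorems \ref{main} and \ref{quotients}.

For the second, let $\kappa$ exceed the size of a site for $\cS$. Then a sheaf is $\kappa$-presentable if and only if all its values have cardinality less than $\kappa$. So $Y \to X$ is relatively $\kappa$-presentable if and only if all fibres of all the maps $Y(c) \to X(c)$ have cardinality less than $\kappa$; call such a map \emph{small}. As $\kappa$ is inaccessible, small maps are closed under pullback, composition and dependent products along small maps. Over a fixed base they are also closed under countable limits, subobjects, quotients and sums with fewer than $\kappa$ summands. In particular, if $f$ and $g$ are small then so are all the $D^n(1) \to C$, their limit $M \to C$, and its subobject $W \to C$. So each of the operations takes small fibrations to small fibrations, and these are the pullbacks of $\pi$.
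\end{proof}

All these operations commute with pullback up to canonical isomorphism, which is more than the weak stability required for the coherence construction of \cite{LW}.

\subsection{Application}

The Aczel construction, carried out for simplicial sets in \cite[Section 4.2]{BM}, now makes sense in any $\infty$-topos. The object $W = W(\pi)$ of $\cS$ is fibrant. Proofs of bisimilarity form the W-type $R \to W \times W$ of the following polynomial over $C = W \times W$. Over a pair of trees $(\sup_u(t), \sup_{u'}(t'))$, the object $A$ consists of pairs of maps $\phi \colon \tilde{U}_u \to \tilde{U}_{u'}$ and $\psi \colon \tilde{U}_{u'} \to \tilde{U}_u$. The fibre of $B$ over such a pair is $\tilde{U}_u + \tilde{U}_{u'}$, and $h$ sends $e \in \tilde{U}_u$ to $(te, t'\phi e)$ and $e' \in \tilde{U}_{u'}$ to $(t\psi e', t'e')$. Here $g$ is a fibration by (1), and $f$ is one by Theorem \ref{quotients}(i). So $R \to W \times W$ is a fibration. Its image is an equivalence relation, by the usual induction on trees, and Theorem \ref{quotients}(ii) shows that the quotient $W/R$ is fibrant.

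\section{Other model categories}

One might hope that (1) alone implies the fibrancy of strict W-types, or at least that one could always stay within presheaves by choosing the underlying category with care. Both hopes are unfounded. Note that the following theorem applies in particular to localisations of the model categories $\cP$ of Section 3.

\begin{theorem}\label{rationals}
Let $\cE$ be the category of presheaves of sets on a small category, with a right proper model structure whose cofibrations are the monomorphisms. Suppose that $\cE$ presents the $\infty$-topos $\cX$ of sheaves on the topological space $\bQ$. Then there is a fibration $f$ between fibrant objects of $\cE$ for which $W(f)$ is not fibrant.
\end{theorem}

\begin{proof}
Suppose not. We will construct an infinite descending sequence of ordinals.

Each object $X$ of $\cE$ has a support $\supp(X)$, the open subset of $\bQ$ given by its $(-1)$-truncation in $\cX$. The support is empty exactly when $X$ is initial in $\cX$. Now $W(\mathrm{id}_1) = 0$ is fibrant and all objects are cofibrant, so an object with empty support admits an actual map to $0$. Therefore every representable has non-empty support.

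Enumerate $\bQ$ as $q_0, q_1, \ldots$. We choose clopen sets $V_k \subseteq \bQ$, representables $c_k$ with $\supp(c_k) \subseteq V_k$, and maps $u_k \colon c_{k+1} \to c_k$, as follows. Let $V_0 = \bQ$ and let $c_0$ be any representable. Given $c_k$, let $V_{k+1}$ be a non-empty clopen subset of $\supp(c_k)$ which does not contain $q_k$, and let $V'$ be a fibrant object representing it. By right properness $c_k \times V'$ represents the product in $\cX$. So it has support $V_{k+1}$, and is not the empty presheaf. Choose a map $c_{k+1} \to c_k \times V'$ from a representable, and let $u_k$ be its first component. The $V_k$ decrease and have empty intersection, so that in $\cX$ we have
\[ V_k = \coprod_{m \geq k} (V_m \setminus V_{m+1}). \]

Next, let $f \colon B \to A$ be a fibration between fibrant objects which represents the second coprojection $1 \to 1+1$, and put $W = W(f)$. By assumption $W$ is fibrant. Let $T = B \times_A W$. The projection $\rho \colon T \to W$ is a fibration. Since $W \cong \Pi_f(B \times W)$ over $A$, the counit of $f^* \dashv \Pi_f$ gives a second map $\varepsilon \colon T \to B \times W \to W$, which sends a tree with a chosen edge at its root to the subtree along that edge. The adjunction $f^* \dashv \Pi_f$ is a Quillen adjunction, and it presents pullback and dependent product along $1 \to 1+1$ in $\cX$. Under the equivalence $\cX/(1+1) \simeq \cX \times \cX$, these are the second projection and its right adjoint $Z \mapsto (1,Z)$, whose counit is invertible. It follows that $\varepsilon$ is a weak equivalence, and that $W \simeq 1+W$ in $\cX$. So in the homotopy category we have a point $z \colon 1 \to W$ and a map $s = \rho\varepsilon^{-1} \colon W \to W$.

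Still in the homotopy category, let $n_k \colon V_k \to W$ be given by $s^{m-k}z$ on the summand $V_m \setminus V_{m+1}$, and let $x_k$ be the composite of $n_k$ with the unique map $c_k \to V_k$. The restriction of $n_k$ to $V_{k+1}$ is $s n_{k+1}$, and therefore
\[ x_k u_k = s x_{k+1} = \rho \varepsilon^{-1} x_{k+1}. \]
We now lift the $x_k$ to maps $w_k \colon c_k \to W$ in $\cE$. Let $w_0$ be any representative of $x_0$. Suppose that $w_k$ represents $x_k$. Since $\rho$ is a fibration between fibrant objects, the homotopy lifting property gives a representative $t_k \colon c_{k+1} \to T$ of $\varepsilon^{-1}x_{k+1}$ with $\rho t_k = w_k u_k$ strictly. Then $w_{k+1} = \varepsilon t_k$ represents $x_{k+1}$.

Finally, let $\alpha_k$ be the least ordinal such that $w_k$ factors through $W_{<\alpha_k}$. Because $c_k$ is representable and unions of presheaves are pointwise, $\alpha_k$ is a successor, say $\beta+1$. So $\rho t_k$ factors through $W_{<\beta+1} = P_f(W_{<\beta})$, and by naturality of the counit $w_{k+1} = \varepsilon t_k$ factors through $W_{<\beta}$. Hence $\alpha_{k+1} < \alpha_k$ for all $k$, which is impossible.
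\end{proof}

\end{document}
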